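# A Hand-Checkable Proof That Delaunay Triangulations Have Stretch Factor at Most 1.5949

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stretch factor of a Delaunay triangulation measures how much longer a shortest route along its edges can be than the straight segment with the same ends. Mo, Cheng and Ding recently bounded it by $1.5949$, within $0.0017$ of the best known lower bound. Their proof uses a potential in four variables with $3{,}150$ coefficients, certified by computer on about a million boxes. We prove the same bound without a computer search or certificate. The main step is a *tightness theorem*: in a smallest, worst counterexample among chains of disks, every arc and every common chord is tight for the distance from the source. For such chains a potential in two variables suffices, and we generate one from a single function of one variable, a quadratic spline with sixteen knots. The numerical part consists of three short tables that can be checked with a pocket calculator.

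## 1 Introduction

Let $S\subset\mathbb R^2$ be finite. A triangulation $\mathcal D$ of $S$ is *Delaunay* if no point of $S$ lies strictly inside the circumcircle of one of its triangles. Write $|uv|$ for Euclidean distance and $d_{\mathcal D}(u,v)$ for distance along the edges. The ***stretch factor*** of $\mathcal D$ is the maximum of $d_{\mathcal D}(u,v)/|uv|$ over distinct $u,v\in S$. Its worst-case value is unknown, and the known bounds are as follows.

| | Bound | Reference |
|---|---|---|
| Lower bounds | $\pi/2$ | Chew [2] |
| | $1.5846$ | Bose et al. [1] |
| | $1.5932$ | Xia and Zhang [7] |
| Upper bounds | $5.08$ | Dobkin, Friedman and Supowit [3] |
| | $2.42$ | Keil and Gutwin [4] |
| | $1.998$ | Xia [6] |
| | $1.5949$ | Mo, Cheng and Ding [5] |

We give a new, self-contained proof of the last bound.

**Theorem 1.** *If $\mathcal D$ is a Delaunay triangulation of a finite set $S\subset\mathbb R^2$, then $d_{\mathcal D}(u,v)\le1.5949\,|uv|$ for all $u,v\in S$.*

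Throughout the paper,
$$\lambda=0.62702 .$$
Our proof gives the constant $1/\lambda<1.59485$, so it also covers the sharper value $1.59485994$ obtained in [5].

### 1.1 Overview of the Method

Following Xia [6], we replace the triangles met by $[u,v]$ with their circumdisks. A path may use the boundary arcs of this chain of disks, called *rails*, and the common chords of consecutive disks, called *gates*. The proof then has three ingredients.

**Tight Chains.** The potential of [5] must handle every chain. We handle only a counterexample with the fewest disks and, among those, the largest ratio. If one of its gates lay on no shortest path, we could increase the ratio by rotating and rescaling the two sides of that gate. Rails are treated similarly. Hence the distances from $u$ to the two ends of a gate differ by exactly its length, and only the sign of the difference has to be remembered (Section 3).

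**Removing the Direction of the Gate.** We average the distances along the two rails of a disk, with weights that depend on the height of its center. With these weights, the direction of the gate drops out of the estimates by the concavity of the cosine. Two variables remain: the relative height of the center and the angle subtended by the gate (Section 4).

**An Envelope.** We build the potential as an envelope of elementary functions, each of which automatically pays for the passage from one disk to the next. The envelope is specified by one function $D$ of one variable. The other requirements become three explicit inequalities for $D$ (Sections 5 and 6), which Appendix A verifies.

### 1.2 Related Work

**Upper Bounds.** Disk chains are due to Xia [6]. His proof also splits a chain where a taut string touches the end of a gate, selects an extremal chain, and uses convexity as a terminal moves on its circle. Lemmas 3.2 and 3.4 adapt these ideas. The closest work is that of Mo, Cheng and Ding [5]. From it we take the vocabulary of gates, rails and ladders, the angular coordinates, the use of a scale-invariant local potential, and the division of a step into a motion inside one disk and a motion along a pencil of disks. We use no result of either paper.

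**Lower Bounds.** The examples in [1, 7] balance several competing routes. Xia and Zhang [7] conjectured that worst-case chains share the features of their examples. As we recall them, these features include tightness of the kind proved in Theorem 3.1, so the idea that worst chains should be tight is theirs.

## 2 Disk Chains and the Reduction

This section defines chains and reduces Theorem 1 to an inequality for them. We write $x(p),y(p)$ for the coordinates of a point $p$.

**Definition 2.1 (Chains).** A ***chain*** consists of closed disks $O_1,\dots,O_n$, whose circles each cross the $x$-axis twice, and points $a_i,b_i\in\partial O_i\cap\partial O_{i+1}$ with $y(a_i)>0>y(b_i)$ for $1\le i<n$. Let $u=a_0=b_0$ be the left crossing of $\partial O_1$, and let $v=a_n=b_n$ be the right crossing of $\partial O_n$. We require:

- **(C1)** the centers satisfy $x(o_1)\le\dots\le x(o_n)$;
- **(C2)** on the upper arc of $\partial O_i$, run from its left end to its right end, $a_{i-1}$ comes no later than $a_i$, and likewise for $b_{i-1},b_i$ on the lower arc.

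The arcs from $a_{i-1}$ to $a_i$ and from $b_{i-1}$ to $b_i$ are the upper and lower ***rails*** of $O_i$. They may have length zero. The segments $G_i=[a_i,b_i]$, $1\le i<n$, are the ***gates***. Rails and gates, weighted by length, form the ***ladder***, and $P$ is the distance from $u$ to $v$ in it. A rigid copy of a chain is also called a chain.

The *forward normal* of a gate is its unit normal $\nu=(\cos\varphi,\sin\varphi)$ with $|\varphi|<\pi/2$. It determines two closed half-planes, *in front of* and *behind* the gate. We use two elementary facts.

- By (C1), $o_{i+1}-o_i$ is a nonnegative multiple of the forward normal of $G_i$. So the part of $O_i$ in front of $G_i$ lies in $O_{i+1}$, and the part of $O_{i+1}$ behind $G_i$ lies in $O_i$. In particular, every disk meets the axis within $[u,v]$.
- By (C2), $G_{i-1}$ is behind $G_i$ and $G_{i+1}$ is in front of it. So $[u,v]$ meets the gates in order.

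**Lemma 2.2 (Reduction).** *If $\lambda P\le|uv|$ for every chain, then $\lambda\,d_{\mathcal D}(u,v)\le|uv|$ for every Delaunay triangulation $\mathcal D$ and all its vertices $u,v$.*

*Proof.* Splitting $[u,v]$ at the points of $S$ on it, we may assume that it has no such point in its interior. We may also assume that it is not an edge. Place it on the $x$-axis with $u$ on the left. Take the circumdisks of the triangles it crosses, in order, with the crossed edges as gates.

Condition (C2) holds because each triangle is inscribed in its circle. If (C1) failed at some gate, the third vertex of the next triangle would be interior to the previous disk. So we have a chain. The ends of each rail are equal or joined by an edge of $\mathcal D$, and hence $d_{\mathcal D}(u,v)\le P$. ∎

## 3 Tight Chains

Call a chain a *counterexample* if $\lambda P>|uv|$. This section shows that it suffices to exclude counterexamples of a very special form. The ***height*** of a disk with center $o$ and radius $r$ is $w=y(o)/r\in(-1,1)$. Let $f$ denote distance from $u$ in the ladder.

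**Theorem 3.1 (Tightness).** *If there is a counterexample, then there is one with $n\ge2$ and the following properties.*

- **(T1)** *For every gate, $|f(a_i)-f(b_i)|=|a_ib_i|$.*
- **(T2)** *Along every rail, $f$ increases by the length of the rail.*
- **(T3)** *A disk whose upper rail has positive length has $w\ge-\lambda$. A disk whose lower rail has positive length has $w\le\lambda$.*

Let $n$ be the least number of disks in a counterexample. One disk gives $P\le\frac\pi2|uv|$, and $\lambda\pi/2<1$, so $n\ge2$. In a counterexample with $n$ disks, consecutive disks are distinct, since merging equal ones does not decrease $P$. Thus (C1) is strict. Also, every disk has a rail of positive length, since otherwise it could be deleted.

**Lemma 3.2 (A worst chain exists).** *The ratio $P/|uv|$ attains a maximum over chains with $n$ disks.*

*Proof.* Consider a counterexample with $n$ disks, an end $p$ of a gate $G_k$, and a point $q$ of the axis in $O_k\cup O_{k+1}$. We first show that
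$$\lambda P\le|uv|+2|pq|.\tag{3.1}$$
By left–right symmetry, assume that $q$ is in front of $G_k$, so that $q\in O_{k+1}$. Follow the axis from $u$ to $G_k$, and then go straight to $p$, to $q$ and to $v$. This route has length at most $|uv|+2|pq|$.

The route meets the gates in order. Indeed, if $q$ is also in front of $G_{k+1}$, then $[p,q]$ meets $G_{k+1}$ and $q\in O_{k+2}$, and we repeat the argument from the meeting point. As soon as $q$ is behind the next gate, $[q,v]$ meets all remaining gates.

Now take a shortest polygonal line $u=c_0,c_1,\dots,c_n=v$ with $c_j\in G_j$ and $c_k=p$. Among these, take one with as many $c_j$ as possible at ends of their gates. Suppose that $c_j$ is interior to $G_j$. A neighbor $c_{j\pm1}$ on the line of $G_j$ would be an end of $G_j$, and we could move $c_j$ there at no cost. So the two neighbors are strictly on opposite sides of that line, and minimality makes the polygonal line straight at $c_j$.

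Cut the polygonal line at the vertices that are ends of gates. Each piece $[c_i,c_j]$ is a segment that crosses the intermediate gates forward, at interior points. A piece of length zero corresponds to a rail of length zero. For any other piece, $O_{i+1},\dots,O_j$ form a chain from $c_i$ to $c_j$ with fewer than $n$ disks, so its ladder has a path of length at most $|c_ic_j|/\lambda$. This path may use the arcs cut off by $G_i$ and $G_j$, which we replace by those gates. Concatenating the paths proves (3.1).

Normalize $u=(0,0)$ and $v=(1,0)$, and take a maximizing sequence with $\lambda P\ge1+2\delta$ for some $\delta>0$. By (3.1), the gate ends on each circle are at distance at least $\delta$ from its chord on the axis. That chord has length at most $1$, so the shorter arc over it stays within $1/(4r)$ of it. Hence all radii are at most $1/(4\delta)$, and a subsequence converges. The gate ends stay off the axis in the limit. So the limit is a chain, and it attains the supremum by continuity of $P$. ∎

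Fix a maximizing chain, with ratio $\rho>1/\lambda$. Since (C1) is strict and the gates cross the axis transversally, a small deformation is again a chain, along the line through its new endpoints, provided no rail acquires negative length. Below, a *shortest path* is a simple shortest path from $u$ to $v$.

**Lemma 3.3 (Gates).** *Every gate lies on a shortest path.*

*Proof.* Suppose that the gate $G=[a,b]$ does not. Let $P_a$ and $P_b$ be the shortest lengths of paths that avoid the edge $G$ and pass through $a$ and $b$, respectively. Then $P=\min(P_a,P_b)$, and this persists under small deformations. Normalize so that
$$a=(-\sin\varphi,\ m+\cos\varphi),\qquad b=(\sin\varphi,\ m-\cos\varphi),\qquad |m|<\cos\varphi .$$
The circles through $a$ and $b$ have centers $o(T)=(0,m)+T\nu$ and radii $r(T)=\sqrt{1+T^2}$. Put $\eta=\arctan T$. The gate divides the chain into side 1, containing $u$, and side 2, containing $v$. Let $T_1<T_2$ be the parameters of the two disks at $G$.

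*Four deformations.* Choose a side $j$ and a pivot $p\in\{a,b\}$, and let $p'$ be the other end of $G$. Apply to side $j$ the orientation-preserving similarity that fixes $p$ and sends $o(T_j)$ to $o(T)$, keeping $G$ as the gate. All radii on that side are multiplied by $r(T)/r(T_j)$. The only central angle that changes is that of the rail at $p'$. It changes by $2\Delta\eta$ if $j=2$, and by $-2\Delta\eta$ if $j=1$. The endpoint $t\in\{u,v\}$ of the side moves affinely in $T$, and
$$\frac{dx(t)}{d\eta}=T\bigl(x(t)-x(p)\bigr)+|y(p)|,\qquad
\Bigl|\frac{dy(t)}{d\eta}\Bigr|=|x(t)-z_p(T)|,\tag{3.2}$$
where $z_p(T)=x(p)+T|y(p)|$. The squared distance from $(z_p(T),0)$ to $o(T)$ is $(m^2+\sin^2\varphi)\,r(T)^2<r(T)^2$. Therefore
$$x(u)<z_p(T_j)<x(v).\tag{3.3}$$

*First variation.* The four deformations can be combined. Each is allowed in the direction that lengthens its rail, and in both directions if that rail has positive length. The function $\min(P_a,P_b)/\rho-|uv|$ has a local maximum of $0$ at our chain. By separation, there are weights $\omega_a,\omega_b\ge0$ with sum $1/\rho$, and with $\omega_p=0$ unless $P_p=P$, such that
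$$\mathcal L=\omega_aP_a+\omega_bP_b-|uv|$$
has nonpositive derivative in every allowed direction.

Write $\omega_aP_a+\omega_bP_b=\Lambda_1+\Lambda_2$, where $\Lambda_j$ is the contribution of side $j$. At our chain $\mathcal L=0$, so we may put $e=x(u)+\Lambda_1=x(v)-\Lambda_2$. By (3.2), $d\mathcal L/d\eta$ equals $F_p(T_2)$ on side 2 and $-F_p(T_1)$ on side 1, where
$$F_p(T)=2\omega_{p'}\sqrt{1+T^2}-\bigl(e-x(p)\bigr)T-|y(p)| .$$
Hence $F_p(T_j)\le0$ in all four cases, with equality if the corresponding rail has positive length.

On each side $j$, choose a pivot $p$ for which that rail has positive length, and put $z_j=z_p(T_j)$. The function $F_p$ is strictly convex, or else affine and not identically zero. It vanishes at $T_j$ and is nonpositive at the other parameter. So $F_p'(T_j)$ is positive for $j=2$ and negative for $j=1$. At a zero of $F_p$, direct calculation gives $(1+T^2)F_p'(T)=z_p(T)-e$. Thus $z_1<e<z_2$, and with (3.3),
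$$0<z_1-x(u)<\Lambda_1,\qquad 0<x(v)-z_2<\Lambda_2.\tag{3.4}$$

*Second variation.* Use only the two chosen deformations. Move their parameters linearly, with $\dot T_j=(1+T_j^2)\xi_j$ and $(\xi_1,\xi_2)\ne0$. Each $\Lambda_j$ is a linear combination of $r(T)$ and $r(T)\arctan T$, and both functions satisfy $g''=g/(1+T^2)^2$. So $\ddot\Lambda_j=\Lambda_j\xi_j^2$. Since $u$ and $v$ move affinely,
$$\ddot{\mathcal L}=\Lambda_1\xi_1^2+\Lambda_2\xi_2^2-\frac{(\dot y(v)-\dot y(u))^2}{|uv|}
>\Lambda_1\xi_1^2+\Lambda_2\xi_2^2-\frac{(\Lambda_1|\xi_1|+\Lambda_2|\xi_2|)^2}{\Lambda_1+\Lambda_2}\ge0,$$
by (3.2), (3.4) and the Cauchy–Schwarz inequality. Hence $\mathcal L>0$ at all other nearby points of this two-parameter family.

If $P_a\ne P_b$, then $\mathcal L=P/\rho-|uv|$ nearby, which contradicts maximality. If $P_a=P_b$, let $d_a,d_b$ be the parts of these lengths on side 2. Then $|d_a-d_b|\le2$, since otherwise crossing $G$ would give a shorter path. So the derivative of $P_b-P_a$ with respect to $\eta$ on side 2, namely $T_2(d_b-d_a)\pm2r(T_2)$, is nonzero. The family therefore contains a curve through our chain on which $P_a=P_b$. On this curve $\mathcal L=P/\rho-|uv|$, again a contradiction. ∎

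**Lemma 3.4 (Rails).** *Every rail of positive length lies on a shortest path, and (T3) holds.*

*Proof.* By symmetry, consider an upper rail of positive length, on a disk $O_i$ with radius $r$ and height $w$. Rotate $a_i$, $b_i$ and everything after them counterclockwise about $o_i$, through an angle $\xi$. This shortens the upper rail by $r\xi$ and lengthens the lower rail by $r\xi$. At $\xi=0$,
$$\frac{d|uv|}{d\xi}=rw,\qquad \frac{d^2|uv|}{d\xi^2}=-\frac{(x(o_i)-x(u))(x(v)-x(o_i))}{|uv|}<0 .$$
Small $\xi>0$ is allowed and lowers $P$ by at most $r\xi$. Maximality gives $w\ge-1/\rho>-\lambda$.

Suppose that no shortest path uses the upper rail. If the lower rail has positive length, both signs of $\xi$ are allowed and $P$ is affine in $\xi$. Then $P-\rho|uv|$ is strictly convex near $0$, which is impossible at a maximum.

If the lower rail is a single point $b$, rotate the same part of the chain about $b$ instead, and replace $O_i$ by the disk through $a_{i-1}$, $b$ and the new $a_i$. Only the upper rail changes length, so $P$ is locally constant. But $|uv|$ has derivative $y(b)\ne0$, again contradicting maximality. ∎

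*Proof of Theorem 3.1.* Lemma 3.3 gives (T1). The two rails of a disk separate $u$ from $v$, so a simple path uses exactly one of them, in the forward direction. Hence Lemma 3.4 gives (T2), which is trivial for rails of length zero, and (T3). ∎

## 4 Reduction to Two Variables

This section gives four conditions on a function of two variables that exclude the counterexample of Theorem 3.1.

### 4.1 Angular Coordinates and the Pencil Lemma

Let $[a,b]$ be a gate with midpoint $M$, length $2h$ and forward normal $\nu=(\cos\varphi,\sin\varphi)$. Its ***pencil*** consists of the disks whose circles pass through $a$ and $b$. Such a disk has center $o=M+X\nu$ and radius $r$, where
$$X=r\sin\eta,\qquad h=r\cos\eta,\qquad|\eta|<\pi/2 .$$
Our two variables are the height $w$ and the angle $\eta$. We always write $\tau=\arccos w$. With $A=\eta+\varphi$ and $B=\eta-\varphi$,
$$a=o+r(-\sin A,\cos A),\qquad b=o+r(-\sin B,-\cos B),\qquad |A|<\pi-\tau,\quad|B|<\tau.\tag{4.1}$$
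On a fixed circle, $A$ decreases from $\pi-\tau$ to $\tau-\pi$ along the upper arc, and $B$ decreases from $\tau$ to $-\tau$ along the lower arc.

For constants $\theta$ and $c$, define the ***elementary function***
$$\ell_{\theta,c}(w,\eta)=\lambda\eta-\cos\theta\sin\eta-w\theta+(w+c)\cos\eta .$$
Two functions are *tangent* at a point if they have the same value and gradient there.

**Lemma 4.1 (Pencil lemma).** *Suppose that, at some disk of the pencil, $F(w,\eta)$ is tangent to $\ell_{\theta,c}$, where $-\pi-\varphi\le\theta\le\pi/2$. Then $\frac{d}{dX}\bigl[r(\ell_{\varphi,0}-F)\bigr]\le0$ at that disk.*

*Proof.* We may replace $F$ by $\ell_{\theta,c}$. We have
$$r(\ell_{\varphi,0}-\ell_{\theta,c})=(\cos\theta-\cos\varphi)X+(\theta-\varphi)\,y(o)-ch .$$
Since $dy(o)/dX=\sin\varphi$, the derivative is $\int_\theta^\varphi(\sin t-\sin\varphi)\,dt$. This is nonpositive in the stated range. ∎

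### 4.2 Sufficient Conditions

Put
$$\kappa(w)=\sqrt{1-w^2}+w\arcsin w-\frac{\lambda\pi}2,\qquad\beta(\eta)=\eta-\cos\eta .$$
The function $\kappa$ is even, and $\beta$ is an increasing bijection of $(-\frac\pi2,\frac\pi2)$.

**Definition 4.2 (Potentials).** A ***potential*** is a function $\Pi$ on $(-1,1)\times(-\frac\pi2,\frac\pi2)$ such that:

- **(P1)** $\Pi(-w,-\eta)=-\Pi(w,\eta)$ and $|\Pi(w,\eta)|\le\kappa(w)$;
- **(P2)** $\Pi$ is nonincreasing in $\eta$;
- **(P3)** along every pencil, $r(\ell_{\varphi,0}-\Pi)$ is nonincreasing in $X$;
- **(P4)** $\Pi(w,\eta_1)+\Pi(w,\eta_2)\le0$ whenever $w\ge-\lambda$ and $\beta(\eta_1)+\beta(\eta_2)\ge0$.

**Theorem 4.3 (Potential criterion).** *If a potential exists, then $\lambda P\le|uv|$ for every chain.*

*Proof.* Otherwise take the chain of Theorem 3.1, with $x(u)=0$. By (T1), each gate has a *sign* $\varepsilon=\pm1$ with $f(b)-f(a)=2\varepsilon h$. By (T2), on each disk the quantities $f(a)+rA$ and $f(b)+rB$ take the same values at both ends of the respective rails. So we may define the *excess* $E$ of a disk by
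$$rE=\frac{\lambda-w}2\bigl(f(a)+rA\bigr)+\frac{\lambda+w}2\bigl(f(b)+rB\bigr)-x(o).$$
Evaluating at $u$ and at $v$ gives
$$E_1=-\kappa(w_1),\qquad E_n=\kappa(w_n)+\frac{\lambda P-|uv|}{r_n}.\tag{4.2}$$
We claim that $E\le\Pi(\varepsilon w,\eta)$ for every disk and each of its gates. By (P1) and (4.2), this holds for $O_1$, and for $O_n$ it gives the contradiction $\lambda P\le|uv|$. It remains to carry the claim along the chain. Reflection in the axis preserves $E$ and $\eta$ and changes the signs of $w$ and $\varepsilon$. So at each step we may assume that the current gate has sign $+1$.

*From one disk to the next across a gate.* For both disks,
$$rE=r\,\ell_{\varphi,0}(w,\eta)+\tfrac\lambda2\bigl(f(a)+f(b)\bigr)-x(M).$$
By (P3), the quantity $r(E-\Pi)$ does not increase.

*From one gate to the next in a disk.* Mark the data of the next gate with primes. Then $A'\le A$ and $B'\le B$, so $\eta'\le\eta$. If $\varepsilon'=+1$, apply (P2).

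If $\varepsilon'=-1$, then $f(b)-f(a)$ decreases, so the upper rail has positive length and $w\ge-\lambda$ by (T3). The quantity $f(b)-f(a)+r(B-A)=2r(\varepsilon\cos\eta-\varphi)$ is the same at both gates. Hence $\varphi-\varphi'=\cos\eta+\cos\eta'$, and $B'\le B$ becomes $\beta(\eta)+\beta(-\eta')\ge0$. By (P4) and (P1),
$$E\le\Pi(w,\eta)\le-\Pi(w,-\eta')=\Pi(-w,\eta').\qquad∎$$

## 5 The Explicit Potential

We now construct $\Pi$ and verify (P1)–(P3). Condition (P4) is the subject of Section 6.

### 5.1 The Function $D$

Let $\theta_0=0.885$. Let $D$ be the $C^1$ function on $[-\frac\pi2,\theta_0]$ that is constant for $\theta\le-0.3$ and quadratic between consecutive knots of Table 1, with the listed values and slopes. These are exact decimals except in the last row, which is determined by
$$D(\theta_0)=\sin\theta_0-\lambda .$$

| $\theta$ | $D$ | $D'$ | $t$ | $\Phi$ |
|---|---|---|---|---|
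| −0.30 | 0.004540 | 0 | 0.131 | −0.00314 |
| −0.15 | 0.005545 | 0.0134 | 0.162 | 0.01325 |
| 0 | 0.008875 | 0.0310 | 0.205 | 0.03054 |
| 0.10 | 0.012640 | 0.0443 | 0.238 | 0.04425 |
| 0.20 | 0.017895 | 0.0608 | 0.274 | 0.06070 |
| 0.30 | 0.024980 | 0.0809 | 0.314 | 0.08076 |
| 0.40 | 0.034315 | 0.1058 | 0.359 | 0.10564 |
| 0.48 | 0.043763 | 0.1304 | 0.400 | 0.13029 |
| 0.55 | 0.053808 | 0.1566 | 0.440 | 0.15655 |
| 0.62 | 0.065904 | 0.1890 | 0.487 | 0.18892 |
| 0.68 | 0.078288 | 0.2238 | 0.535 | 0.22365 |
| 0.74 | 0.093054 | 0.2684 | 0.592 | 0.26836 |
| 0.79 | 0.107864 | 0.3240 | 0.654 | 0.31822 |
| 0.83 | 0.122044 | 0.3850 | 0.719 | 0.37351 |
| 0.86 | 0.134599 | 0.4520 | 0.789 | 0.43447 |
| 0.885 | ≈ 0.146895 | ≈ 0.53168 | 0.890 | 0.52600 |

*Table 1. The spline $D$. The last two columns are used in Appendix A.1.*

Define
$$C=D+\lambda-\sin\theta,\qquad N=D+2\lambda-2\sin\theta,\qquad\sigma=-C'=\cos\theta-D' .$$
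Thus $C(\theta_0)=0$. From the table, $D>0$, $0\le D'<0.54$, and $D''$ is nondecreasing. Also $N<0$ on $[0.74,\theta_0]$, and
$$N'\le-1.2,\qquad N''\le2.1\qquad\text{on }[-\theta_0,0.74].\tag{5.1}$$
In particular, $N'+kN$ is decreasing on this last interval for every $k\ge2$.

Let $s_*=1.478170\ldots$ solve $s/2=\cos(s/2)$. For $0<s\le s_*$, put $z=s/2$ and
$$q(s)=\sqrt{\frac{\sin^2z}{z^2}-\tan^2z},\qquad\mu(s)=\frac{1-q(s)}{1+q(s)} .$$

**Proposition 5.1 (Three inequalities).** *We have $D'\le3.65\,D$, and the following hold.*

- **(I1)** *For $-0.3\le\theta\le\theta_0$ and $0\le\eta<\pi/2$,*
$$\Gamma(\theta,\eta):=(1-\sin\eta)\bigl(\cos(\theta+\eta)-\lambda\bigr)+\sin\eta\,\bigl(D(\theta)+D'(\theta)\cos\eta\bigr)\ge0 .$$
- **(I2)** *If $0<s\le1.31$ and both $\theta$ and $s-\theta$ are at most $\theta_0$, then $\mu(s)N(s-\theta)\le D(\theta)$.*
- **(I3)** *If $1.31\le s\le s_*$, then $\mu(s)N(\theta_1)+N(\theta_2)\le0$ for some $\theta_1,\theta_2\in[0,\theta_0]$ with sum $s$.*

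Appendix A proves this proposition.

### 5.2 The Envelope

In an auxiliary plane, consider the set
$$K=\{(\sin\theta,\,y):\ -\tfrac\pi2\le\theta\le\theta_0,\ |y|\le\sigma(\theta)\}.$$
Its boundary consists of a closed *upper arc* $y=\sigma$, a closed *lower arc* $y=-\sigma$, and a vertical *edge* at $\theta=\theta_0$, where $\sigma>0$. The lower arc has slope $(\sin\theta+D'')/\cos\theta$, which is strictly increasing. So $K$ is convex, and its two arcs contain no segments.

The interior of $K$ contains the closed disk of radius $\lambda$ about the origin. Indeed, boundary points with $\theta\ge0.68$ have $\sin\theta>\lambda$, and the others have norm at least $1-D'(0.68)>\lambda$.

To $(w,\eta)$ we associate the line $x\sin\eta+y\cos\eta=w$. If this line meets $K$, let $(\sin\theta,y)$ be its rightmost point in $K$, the ***exit point***. Put
$$\ell^{\rm lo}_\theta=\ell_{\theta,C(\theta)},\qquad\ell^{\rm up}_\theta=\ell_{\theta,-C(\theta)} .$$
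Define $\Pi_0(w,\eta)$ to be $\ell^{\rm up}_\theta(w,\eta)$ if the exit point is on the upper arc, and $\ell^{\rm lo}_\theta(w,\eta)$ otherwise. The two formulas agree on the edge. Replacing $(w,\eta)$ by $(-w,-\eta)$ reflects the line in the horizontal axis, so $\Pi_0$ is odd.

We record three identities. First, if $Y(\theta)$ is the ordinate of the line at $x=\sin\theta$, then
$$\partial_\theta\ell^{\rm lo}_\theta=(-\sigma-Y)\cos\eta,\qquad\partial_\theta\ell^{\rm up}_\theta=(\sigma-Y)\cos\eta.\tag{5.2}$$
Second, at the exit point,
$$\cos(\eta-\theta)-w=(\cos\theta-y)\cos\eta\ge0,\qquad\text{so}\quad|\eta-\theta|\le\tau.\tag{5.3}$$
Here $\cos\theta-y$ equals $D'$ on the upper arc and $-N'$ on the lower arc. Third, with $g(t)=wt-\sin t$,
$$\ell_{\theta,c}=(\lambda-w)\beta(\eta)+g(\eta-\theta)+(c+\lambda-\sin\theta)\cos\eta.\tag{5.4}$$
The last coefficient is $N(\theta)$ for $\ell^{\rm lo}_\theta$ and $-D(\theta)$ for $\ell^{\rm up}_\theta$. The critical points of $g$ in $[-\pi,\pi]$ are $\pm\tau$, and we put
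$$L_\pm(w,\eta)=(\lambda-w)\beta(\eta)+g(\mp\tau)=(\lambda-w)\beta(\eta)\pm(\sin\tau-w\tau).$$
Note that $L_-\le L_+$.

**Lemma 5.2 (Properties of the envelope).**

1. *$\Pi_0$ is continuous on its domain. Where the line meets the interior of $K$, it is $C^1$ and tangent to the elementary function that defines it.*
2. *Suppose that the exit point is not on the upper arc. If $K$ has a point on or below the line with abscissa at most $\sin\theta'$, where $\theta'\in[-\frac\pi2,\theta_0]$, then $\Pi_0\le\ell^{\rm lo}_{\theta'}$. In particular, $\Pi_0\le\ell^{\rm lo}_{\theta_0}=\ell^{\rm up}_{\theta_0}$.*
3. *$\Pi_0\le L_+$.*
4. *If the line supports $K$ from above, then $\Pi_0<L_-$.*

*Proof.* (1) The exit point is continuous because the arcs are strictly convex. It is locally Lipschitz when the line meets the interior. By (5.2), moving along $\partial K$ away from the exit point changes the value of the elementary function only to second order. So the motion of the exit point does not contribute to the gradient.

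(2) The abscissae at which the line is on or above the lower arc form an interval that ends at the exit point. By (5.2), $\ell^{\rm lo}_{\theta'}$ is nonincreasing on this interval and increasing after it.

(3) By the definition or by (2), $\Pi_0\le\ell^{\rm up}_{\theta'}$ for some $\theta'\ge\theta$. By (5.3), $\eta-\theta'\in(-\pi,\tau]$, and on this interval $g\le g(-\tau)$. Now apply (5.4) and $D>0$.

(4) Here $Y\ge\sigma$ everywhere, so $\ell^{\rm up}_{\theta'}$ is nonincreasing in $\theta'$. The inequality $Y(-\frac\pi2)\ge0$ gives $\eta-\tau\ge-\frac\pi2$, and (5.3) gives $\eta-\tau\le\theta$. Hence $\Pi_0\le\ell^{\rm up}_{\eta-\tau}=L_--D(\eta-\tau)\cos\eta$. ∎

**Lemma 5.3 (Monotonicity).** *Where the line meets the interior of $K$, we have $\partial_\eta\Pi_0\le0$.*

*Proof.* Let $\ell_{\theta,c}$ be the defining elementary function. We must show that
$$-\partial_\eta\ell_{\theta,c}=\cos\theta\cos\eta+(w+c)\sin\eta-\lambda\ge0.\tag{5.5}$$
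For fixed $\eta$, this expression is affine along the edge of $K$. By this and oddness, it suffices to treat the lower arc, including its right end. There $w=D'\cos\eta-\cos(\theta+\eta)$, and the expression equals $\Gamma(\theta,\eta)$.

If $\theta<\theta_0$, the line leaves $K$ downward. Comparing slopes gives
$$\sin(\theta+\eta)\ge-D''(\theta^+)\cos\eta.\tag{5.6}$$
If $\theta<-0.3$, then (5.6) gives $0\le\theta+\eta\le\eta-0.3$. So $\Gamma(\theta,\eta)\ge\Gamma(-0.3,\eta)\ge0$ by (I1). If $\theta\ge-0.3$ and $\eta\ge0$, then (I1) applies directly. Two cases with $\eta<0$ remain.

If $-0.3\le\theta<0.62$, then $D''<0.47$, and (5.6) gives $|\theta+\eta|<0.62$. Hence
$$\Gamma\ge|\sin\eta|\,\bigl(2(\cos0.62-\lambda)-D(0.62)-D'(0.62)\bigr)\ge|\sin\eta|\,(0.37-0.26)>0 .$$

If $\theta\ge0.62$, then $0\le C\le C(0.62)<0.112$, so $\lambda+C\le\sin\theta_0$. Also $\lambda+C\le\cos\theta$, because the difference is concave and is positive at $0.62$ and at $\theta_0$. The line passes below $(\sin\theta_0,0)$, so $w\le\sin\theta_0\sin\eta$. Therefore the expression in (5.5) is at least
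$$(\lambda+C)(\cos\eta+\sin^2\eta)-C-\lambda\ge0.\qquad∎$$

### 5.3 Conditions (P1)–(P3)

Define
$$\Pi(w,\eta)=\begin{cases}\Pi_0(w,\eta)&\text{if }|w|\le\lambda,\\ \max(\Pi_0,L_-)(w,\eta)&\text{if }w>\lambda,\\ -\Pi(-w,-\eta)&\text{if }w<-\lambda.\end{cases}$$
The maximum means $L_-$ if the line misses $K$. For $|w|\le\lambda$, the line always meets the interior of $K$.

**Proposition 5.4.** *The function $\Pi$ is continuous and satisfies (P1)–(P3). Moreover, $\Pi\le L_+$ for $w\ge-\lambda$.*

*Proof.* As $\eta\to\frac\pi2$, we have $L_-\to-\kappa(w)$. For $|w|\le\lambda$, Lemma 5.3 and the same limit give
$$\Pi_0\ge\frac{\lambda\pi}2-\max_{|\theta|\le\pi/2}(\cos\theta+w\theta)=-\kappa(w).$$
Since $L_-(\lambda,\eta)=-\kappa(\lambda)$ for all $\eta$, the function $\Pi$ is continuous at $w=\lambda$. By Lemma 5.2(4), it equals $L_-$ near every line that supports $K$ from above. So $\Pi$ is locally a continuous selection of the $C^1$ functions $\Pi_0$, $L_-$ and $-L_-(-w,-\eta)$.

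Condition (P2) follows from Lemma 5.3, since $L_-$ is nonincreasing in $\eta$ for $w\ge\lambda$.

For (P1), oddness is clear, so let $w\ge-\lambda$. We have just seen that $\Pi\ge-\kappa$. Lemma 5.2(3) gives $\Pi\le L_+$, and $L_+\to\kappa(w)$ as $\eta\to-\frac\pi2$. By (P2), $\Pi\le\kappa$.

For (P3), we apply Lemma 4.1 to each of the three functions. For $\Pi_0$, we have $|\theta|\le\frac\pi2$. By (5.4) and $g'(\tau)=0$, the function $L_-$ is tangent to an elementary function with $\theta=\eta-\tau$. Its mirror image has $\theta=-\eta-(\pi-\tau)$. Both angles lie in $[-\pi-\varphi,\frac\pi2]$ by (4.1). ∎

## 6 Verifying (P4): Changes of Sign

Condition (P4) pays for a change of sign between consecutive gates. We verify it at the worst value of $w$, where the terms containing $w$ cancel.

**Proposition 6.1.** *The function $\Pi$ satisfies (P4).*

*Proof.* By (P2) and symmetry, assume that $\beta(\eta_1)+\beta(\eta_2)=0$ and $\eta_1\ge\eta_2$. Then $\eta_1\ge s_*/2$, so $\sin\eta_1>\lambda$. Put $h_j=\cos\eta_j$ and
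$$s=\eta_1+\eta_2=h_1+h_2>0 .$$
Writing $\eta_{1,2}=z\pm d$ with $z=s/2$, we get $z=\cos z\cos d$ and $h_{1,2}=z\mp\sin z\sin d=z(1\mp q(s))$. Hence $s\le s_*$ and $h_1/h_2=\mu(s)\le1$.

Suppose that $R(w)=\Pi(w,\eta_1)+\Pi(w,\eta_2)$ is positive somewhere on $[-\lambda,1)$. Since $\Pi\le L_+$, we have $R\le2(\sin\tau-w\tau)$, which tends to $0$ as $w\to1$. So $R$ has a positive maximum. Fix a point $w$ where it is attained. Since $L_-(w,\eta_1)+L_+(w,\eta_2)=0$, and likewise with the indices exchanged, neither term of $R$ equals $L_-$ there. So both terms are given by $\Pi_0$ nearby, and both lines meet the interior of $K$.

Let $\theta_1,\theta_2$ belong to the two exit points. By (5.4), $R'(w)=s-\theta_1-\theta_2$. Therefore
$$\theta_1+\theta_2\ge s,\qquad\text{with equality if }w>-\lambda.\tag{6.1}$$
Whenever two angles add up to $s$, the first two terms of (5.4) cancel in the sum of the corresponding elementary functions at $\eta_1$ and $\eta_2$. Only the terms $h_jN$ or $-h_jD$ remain.

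Call an index $j$ *upper* if its exit point is on the upper arc. Its line then passes above $(\sin\theta_0,0)$, so
$$w>\sin\theta_0\sin\eta_j.\tag{6.2}$$

*Index 1 is not upper.* Otherwise $w>0$ by (6.2), and $\theta_1+\theta_2=s$. Since $R>0$, the second exit point must be on the lower arc, with $N(\theta_2)>0$. So $\theta_2\in[-\theta_0,0.74]$. Now (5.3) gives $h_1D'(\theta_1)=-h_2N'(\theta_2)$. This contradicts $h_1\le h_2$, $D'<0.54$ and (5.1).

The point $(-1,0)\in K$ lies below the first line, because $-\sin\eta_1<-\lambda\le w$. So Lemma 5.2(2) gives
$$\Pi(w,\eta_1)\le\ell^{\rm lo}_{\theta}(w,\eta_1)\qquad\text{for all }\theta\in[-\tfrac\pi2,\theta_0].\tag{6.3}$$

*The case $s\le1.31$.* Let $\theta=\theta_2$ if index 2 is upper, and $\theta=\theta_0$ otherwise. Then $\Pi(w,\eta_2)\le\ell^{\rm up}_\theta(w,\eta_2)$. By (6.1), $-\theta_0\le s-\theta\le\theta_1\le\theta_0$. So (6.3) and (I2) give
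$$R\le h_1N(s-\theta)-h_2D(\theta)\le0,$$
a contradiction.

*The case $s>1.31$.* Here $\eta_2>0$. Otherwise $s\le\eta_1$, and then $s\le1+\cos s<1.26$.

Suppose that index 2 is upper. Then $w>0$, so $\theta_1+\theta_2=s$ and $R=h_1N(\theta_1)-h_2D(\theta_2)>0$. Thus $\theta_1\in[-\theta_0,0.74]$, and (5.3) gives
$$-h_1N'(\theta_1)=h_2D'(\theta_2)\le3.65\,h_2D(\theta_2)<3.65\,h_1N(\theta_1).$$
The decreasing function $N'+3.65N$ is negative at $0.425$, where $N'<-1.708$ and $N<0.467$. Hence $\theta_1<0.425$ and $s<0.425+\theta_0=1.31$, a contradiction.

So index 2 is not upper. The point $-\lambda(\sin\eta_2,\cos\eta_2)\in K$ has negative abscissa and lies on or below the second line. By Lemma 5.2(2), $\Pi(w,\eta_2)\le\ell^{\rm lo}_\theta(w,\eta_2)$ for all $\theta\in[0,\theta_0]$. Combining this with (6.3), at the two angles supplied by (I3), gives $R\le0$, the final contradiction. ∎

## 7 Proof of the Main Theorem

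*Proof of Theorem 1.* By Propositions 5.4 and 6.1, $\Pi$ is a potential. By Theorem 4.3, every chain satisfies $\lambda P\le|uv|$. Lemma 2.2 then gives $d_{\mathcal D}(u,v)\le|uv|/\lambda$, and $1/0.62702<1.59485<1.5949$. ∎

## 8 Concluding Remarks

Theorem 3.1 uses only that $0<\lambda\le2/\pi$. So the restriction to tight chains loses nothing, whatever constant one aims for. The value of $\lambda$ matters only in the construction of $D$, which we chose to keep the tables short and did not optimize. We have not determined the best constant for chains. The question raised in [5], whether that constant equals the worst-case stretch factor of Delaunay triangulations, is also not addressed here.

## Appendix A The Numerical Verification

This appendix proves Proposition 5.1. In each part, convexity reduces the claim to a few evaluations of elementary functions.

On every knot interval of Table 1, of length $\Delta$, we have
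$$\Delta^2D''\le0.0028.\tag{A.1}$$
At every knot, $D'-3.65D<-0.0013$. Between knots, this function exceeds its chord by at most $3.65\cdot0.0028/8<0.0013$. Hence $D'\le3.65D$.

### A.1 Inequality (I1)

By continuity, assume $\eta>0$, and put $t=\tan(\frac\pi4-\frac\eta2)\in(0,1)$. Then
$$\frac{\Gamma(\theta,\eta)}{\sin\eta\cos\eta}=D'(\theta)-\Phi(\theta,D(\theta),t),$$
where
$$\Phi(\theta,d,t)=2\cos\theta-(\lambda-\sin\theta)\,t-\frac d2\Bigl(t+\frac1t\Bigr)-\frac{\cos\theta-\lambda}{1-t}-\frac{\cos\theta+\lambda}{1+t}.$$
Fix $t$, and let $J=\frac12(t+\frac1t)\ge1$. Between knots, the second derivative of $D'-\Phi$ in $\theta$ is
$$JD''+t\sin\theta-\frac{2t^2}{1-t^2}\cos\theta .$$
The last two terms have sum at most $0$ for $\theta\le0$. For $\theta\ge0$, their sum is at most $\sin^2\theta/(8\cos\theta)$, which is below $0.0004/\Delta^2$ on each knot interval. With (A.1), it follows that $D'-\Phi$ falls below its chord by at most $0.0004\,J$. So it suffices to prove, at each knot,
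$$\Phi(\theta,\,D(\theta)-0.0004,\,t)\le D'(\theta)\qquad\text{for all }t\in(0,1).\tag{A.2}$$

Since $\cos\theta>\lambda$, the left side of (A.2) is concave in $t$, with second derivative at most $-2(\cos\theta+\lambda)/8<-0.3$. Table 1 lists a point $t$ and the value $\Phi$ of the left side there, rounded to five decimals. At each listed point, the derivative in $t$ has absolute value below $0.003$. So the maximum exceeds the value at that point by at most $0.003^2/0.6=1.5\cdot10^{-5}$. In every row, $D'-\Phi>3\cdot10^{-5}$. This proves (A.2).

### A.2 The Shape of $q$ and $\mu$

Write $\operatorname{sinc}z=(\sin z)/z$. With $z=s/2$,
$$1-q^2=(\sec z-\operatorname{sinc}z)(\sec z+\operatorname{sinc}z)=\sec^2z\,(1-\operatorname{sinc}^2s).$$
The Taylor coefficients of $\sec z$ dominate those of $\operatorname{sinc}z$ in absolute value. So $1-q^2$ has nonnegative coefficients. In particular, $q^2$ is concave, and hence **$q$ is concave**.

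Next,
$$\log\mu=\log(1-\operatorname{sinc}^2s)+2\log\sec z-2\log(1+q).$$
The last two terms have nonnegative coefficients apart from the constant, since this is true of $-\log(1+\sqrt{1-y})$ as a series in $y$. For the first term, write
$$1-\operatorname{sinc}^2s=\tfrac13s^2H(s),\qquad H=1-\tfrac2{15}s^2+\tfrac1{105}s^4-\cdots .$$
For $s\le1.31$, the alternating series give $H\ge0.77$, $|H'|\le0.35$, $|H''|\le0.27$ and $|H'''|\le0.3$. Hence $|(\log H)'''|<1.1<4/s^3$, and so $(\log\mu)'''>0$. Therefore, for any $k$, **$\mu(s)e^{-ks}$ has at most one local maximum in $(0,1.31)$**.

### A.3 Inequality (I2)

We may assume that $N(s-\theta)>0$, so that $s-\theta\in[-\theta_0,0.74]$. The inequality separates. If
$$\mu(s)e^{-ks}\le c_1,\qquad N(\theta')e^{k\theta'}\le c_2\ \text{ on }[-\theta_0,0.74],\qquad D(\theta)e^{-k\theta}\ge c_3,\qquad c_1c_2\le c_3,$$
then $\mu(s)N(s-\theta)\le c_1c_2e^{k\theta}\le D(\theta)$. The three rows of Table 2 cover all cases.

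| Range | $k$ | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|---|
| $\theta\le0.4$, $s\le1.31$ | 3.4 | 0.00441 (0.681) | 1.9853 (0.399) | 0.00880 (0.4) |
| $\theta\ge0.4$, $s\le1.2$ | 2.95 | 0.006236 (1.2) | 1.6783 (0.345) | 0.01047 (0.761) |
| $1.2\le s\le1.31$ | 3.4 | 0.003634 (1.2) | 1.9853 (0.399) | 0.00722 (0.863) |

*Table 2. The bounds for (I2). Parentheses give the location of each extremum, to three decimals.*

Each extremum has only a few candidates.

- For $c_1$, by Appendix A.2, they are the ends of the range and the single local maximum. For $k=3.4$, the local maximum is near $0.681$, and the value at $1.31$ is about $0.003630$. For $k=2.95$, it is near $0.897$, with value below $0.00623$.
- For $c_2$, the only candidate is the zero of the decreasing function $N'+kN$.
- For $c_3$, they are the ends of the range and the points where the piecewise quadratic function $D'-kD$ changes from negative to positive. For $k=3.4$, these points are near $-0.041$ and $0.863$, with values about $0.008855$ and $0.007230$, and the value at $0.4$ is about $0.008807$. For $k=2.95$, the only such point in $[0.4,\theta_0]$ is near $0.761$, with value about $0.010481$, and the value at $0.4$ is about $0.010544$.

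### A.4 Inequality (I3)

Write $N_j=N(\theta_j)$ and $q=q(\theta_1+\theta_2)$. The required inequality is
$$V:=(1-q)N_1+(1+q)N_2\le0 .$$
We choose $(\theta_1,\theta_2)$ on the polygonal path through the points of Table 3. Along this path, $\theta_1+\theta_2$ runs from $s_*$ down to $1.31$.

| $\theta_1$ | $\theta_2$ | $q$ | $N_1$ | $N_2$ | $10^5\,V$ | $10^5\,\delta$ |
|---|---|---|---|---|---|---|
| $s_*/2$ | $s_*/2$ | 0 | −0.00038 | −0.00038 | −75 | |
| 0.713 | 0.764 | 0.04689 | 0.03191 | −0.02977 | −76 | 72 |
| 0.690 | 0.784 | 0.08841 | 0.06153 | −0.05225 | −79 | 54 |
| 0.666 | 0.803 | 0.13081 | 0.09356 | −0.07264 | −82 | 56 |
| 0.638 | 0.823 | 0.17837 | 0.13226 | −0.09295 | −86 | 70 |
| 0.608 | 0.842 | 0.22739 | 0.17526 | −0.11109 | −95 | 75 |
| 0.576 | 0.860 | 0.27655 | 0.22273 | −0.12705 | −105 | 78 |
| 0.545 | 0.873 | 0.32783 | 0.27023 | −0.13774 | −125 | 75 |
| 0.512 | 0.885 | 0.37742 | 0.32232 | −0.14689 | −166 | 76 |
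| 0.470 | 0.885 | 0.45693 | 0.39074 | −0.14689 | −182 | 136 |
| 0.425 | 0.885 | 0.52432 | 0.46645 | −0.14689 | −203 | 128 |

*Table 3. Rounded values for (I3). Here $\delta=\frac14\,\Delta q\,\Delta(N_1-N_2)$, with differences taken from the preceding row.*

Consider one segment of the path. Since $N$ is convex on $[0,\theta_0]$, replacing $N_1$ and $N_2$ by their linear interpolants can only increase $V$. Since $q$ is concave and $N_1\ge N_2$, the same is true when we then replace $q$ by its linear interpolant. The result is a quadratic that exceeds its own chord by at most $\delta$. The table shows that $V+\delta<0$ at both ends of every segment. So $V<0$ along the whole path. This proves (I3) and completes the proof of Proposition 5.1. ∎
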